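# Which ∞-operads admit bar–cobar duality?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hörmann formulates Lurie's bar–cobar adjunction for algebras over an arbitrary ∞-operad and proves that it exists for the associative operad. We find a necessary and sufficient condition on a coloured ∞-operad for the underlying representability theorem for monoidal pairings. The condition holds for coherent operads, for the module and bimodule operads, and for all their tensor products, so all of these have a bar–cobar adjunction. We also prove that a reduced operad has a bar–cobar adjunction on pointed spaces if and only if, over every field, its homology is that of a little disks operad.

## 1. Introduction

"Category" means ∞-category, and "operad" means small coloured ∞-operad. Let $C$ be an $\mathcal O$-monoidal category. We write $C_y$ for its fibre over a colour $y$, $\gamma_!$ for the functor attached to an operation $\gamma$, and $C^{op}$ for the fibrewise opposite. Put $\mathrm{Alg}(C)=\mathrm{Alg}_{/\mathcal O}(C)$ and $\mathrm{Coalg}(C)=\mathrm{Alg}(C^{op})^{op}$.

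A *pairing* is an $\mathcal O$-monoidal functor $M\to C\times D$ that is a right fibration over each colour $y$. Write $h_y(a,d)$ for its fibres. It induces a right fibration $\mathrm{Alg}(M)\to\mathrm{Alg}(C)\times\mathrm{Alg}(D)$, with fibres $P(A,B)$.

For the twisted arrow pairing $\mathrm{Tw}(C)\to C\times C^{op}$ we have $h_y(a,d)=\mathrm{Map}(a,d)$. Bar and cobar are defined, when they exist, by
$$\mathrm{Map}(\mathrm{Bar}\,A,B)\simeq P(A,B)\simeq \mathrm{Map}(A,\mathrm{Cobar}\,B).$$
This is the derived (co)bar construction of [Hö, §3.1]. His setting reduces to ours by pulling the cofibration back to the indexing operad and viewing planar operads as operads over $\mathrm{Ass}$.

### Previous results

- For $\mathcal O=\mathrm{Ass}$, the adjunction exists if the unit is a zero object and $C$ has realizations and totalizations. This is due to Lurie [HA, 5.2.2.17], who deduces it from a representability theorem for pairings [HA, 5.2.2.27]. Hörmann's existence theorem for derived (co)bar [Hö, §3.2] is a new proof. He also treats diagram categories, and leaves other operads open [Hö, §1.5].
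- For $\mathbb E_k$, Lurie obtains the adjunction by iteration [HA, §5.2.3]. See also [AF], and [PRY] for chain-level models.
- For left modules it is due to Brantner, Campos and Nuiten [BCN, §3]. Dan-Cohen and Horev [DH] treat pairings for this operad under extra hypotheses.
- For coherent operads, Lurie proves a related result: centralizers exist in presentably symmetric monoidal categories [HA, §5.3.1].

I know of no earlier criterion for general $\mathcal O$. The question differs from operadic Koszul duality, whose coalgebras are over the cooperad $B\mathcal O$ rather than over $\mathcal O$.

### New results

Let $\mathcal E=\mathcal O^\otimes_{\rm act}$ be the category of finite tuples of colours and active maps. Call a map in $\mathcal E$ *injective* if its underlying map of finite sets is. For an operation $\alpha:w\to y$, let $\mathrm{Inj}(\alpha)$ be the full subcategory of those factorizations
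$$w\to t\xrightarrow{\gamma}y$$
of $\alpha$ in which $w\to t$ is injective. For a second operation $\beta:x\to y$, put
$$\mathrm{Sep}(\alpha,\beta)=\mathrm{Inj}(\alpha)\times_{\mathcal E_{/y}}(\mathcal E_{/y})_{\beta/}.$$
Its objects are the cospans $w\to t\leftarrow x$ over $y$ with injective left leg.

**Definition.** $\mathcal O$ is *excisive* if every $\mathrm{Sep}(\alpha,\beta)$ is weakly contractible. Equivalently, every functor $\mathrm{Inj}(\alpha)\to\mathcal E_{/y}$ is cofinal [HTT, 4.1.3.1].

The condition is automatic when $\alpha$ has arity at most one, since $t=y$ is then a terminal object.

**Definition.** A pairing of possibly large categories is *admissible* if:

- **(P0)** $h_y(e_!(),d)$ is contractible for every nullary operation $e$ with output $y$ and every $d\in D_y$;
- **(P1)** $h_y(u_!(-),d)$ is representable on $C_c$ for every unary operation $u:c\to y$ and every $d\in D_y$;
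- **(P2)** every $C_y$ has small limits.

**Theorem A.** *An operad $\mathcal O$ is excisive if and only if, for every admissible pairing and every $B\in\mathrm{Alg}(D)$, the presheaf $P(-,B)$ on $\mathrm{Alg}(C)$ is representable.*

Apply this to the twisted arrow pairing with its two factors in either order.

**Corollary.** *Let $\mathcal O$ be excisive and let $C$ be $\mathcal O$-monoidal.*

1. *Cobar exists if the fibres are complete, nullary operations give initial objects, and unary operations have right adjoints.*
2. *Bar exists if the fibres are cocomplete, nullary operations give terminal objects, and unary operations have left adjoints.*

*If both hold, then $\mathrm{Bar}:\mathrm{Alg}(C)\rightleftarrows\mathrm{Coalg}(C):\mathrm{Cobar}$ is an adjunction. Operations of arity at least two need not preserve any limits or colimits.*

**Theorem B.** *The following operads are excisive:*

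1. *all coherent operads in the sense of* [HA, 3.3.1.9];
2. *$\mathrm{Ass}$, $\mathrm{LMod}$, $\mathrm{RMod}$, $\mathrm{BMod}$, and all small categories;*
3. *the Boardman–Vogt tensor product of any two excisive operads.*

Part 1 includes $\mathbb E_n$ for $0\le n\le\infty$, and the framed and $B$-framed little disks operads [Po].

Call $\mathcal O$ *reduced* if it has one colour and $\mathcal O(0)\simeq\mathcal O(1)\simeq *$.

**Theorem C.** *For a reduced operad $\mathcal O$, consider the following conditions.*

- **(a)** *$\mathcal O$ is coherent.*
- **(b)** *$\mathcal O$ is excisive.*
- **(c)** *The adjunction exists in every complete and cocomplete symmetric monoidal category whose unit is a zero object.*
- **(d)** *The adjunction exists in pointed spaces $(\mathcal S_*,\times)$.*
- **(e)** *For every field $k$ there are $n=n(k)\in\{0,1,\dots,\infty\}$ and an isomorphism of graded operads $H_*(\mathcal O;k)\cong H_*(\mathbb E_n;k)$.*

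*Then* (a)⇒(b)⇒(c)⇒(d)⇔(e). *If all $\mathcal O(r)$ are simply connected, or all are discrete, the five conditions are equivalent. In the discrete case they hold exactly for $\mathbb E_0$, $\mathrm{Ass}$ and $\mathrm{Com}$.*

In particular, every reduced coherent operad has the homology of a little disks operad over each field. Cobar fails to exist, already in pointed spaces, for $\mathbb E_2\times\mathbb E_2$ and for the operad of unital magmas.

**Scope.** For general $\mathcal O$ we assume all small limits, whereas totalizations suffice for $\mathbb E_k$ and $\mathrm{LMod}$. Remark 4.1 recovers that sharper hypothesis for $\mathrm{Ass}$. Necessity in Theorem A concerns all pairings. For twisted arrow pairings alone, we prove necessity only to the extent stated in Theorem C.

The use of Day convolution follows [Hö], and the functor represented in §4 is a variant of Lurie's centralizer. The module $J$ in §6 is suggested by Francis's fibre sequence for the cotangent complex of an $\mathbb E_n$-algebra [Fr].

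## 2. Standard tools

An $\mathcal O$-monoidal category is *presentably $\mathcal O$-monoidal* if its fibres are presentable and its operations preserve colimits in each variable.

**(F1)** [HA, §4.8.1] For small $K$, the presheaf categories $\mathrm{PSh}(K_y)$ form a presentably $\mathcal O$-monoidal category $\mathrm{PSh}(K)$. This is functorial in $K$, and the Yoneda embedding is natural and $\mathcal O$-monoidal. The external product
$$\boxtimes:\mathrm{PSh}(C)\times\mathrm{PSh}(D)\to\mathrm{PSh}(C\times D)$$
is $\mathcal O$-monoidal, is compatible with Yoneda, and preserves colimits in each variable.

**(F2)** [HA, §§2.2.2, 3.2.2, 3.2.3] If $C$ has complete fibres, then $\mathrm{Alg}(C)$ has limits, computed colourwise. If $\mathcal V$ is presentably $\mathcal O$-monoidal, then $\mathrm{Alg}(\mathcal V)$ is presentable, and its forgetful functor to $\prod_y\mathcal V_y$ is monadic and preserves sifted colimits. The slice over an algebra $h$ is $\mathcal O$-monoidal, and $\mathrm{Alg}(\mathcal V_{/h})\simeq\mathrm{Alg}(\mathcal V)_{/h}$.

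**(F3)** [HA, §3.1.3] For such $\mathcal V$ and a map $j:G\to F$ of operads over $\mathcal O$, restriction of algebras has a left adjoint $j_!$. Its value at a colour $\alpha$ is
$$(j_!N)(\alpha)=\operatorname*{colim}_{\gamma:\,j(t)\to\alpha}\gamma_!N(t),$$
indexed by $G^\otimes_{\rm act}\times_{F^\otimes_{\rm act}}(F^\otimes_{\rm act})_{/\alpha}$.

**(F4)** For sections $s,s'$ of a cocartesian fibration there is a natural equivalence
$$\mathrm{Map}(s,s')\simeq\lim_{f:i\to i'}\mathrm{Map}(f_!s(i),s'(i')),$$
indexed by the twisted arrows of the base. This follows by taking fibres in the end formula for natural transformations [GHN, §5].

**Lemma 2.1.** *A pairing induces a right fibration on algebras. If $M,C,D$ are small, the $h_y$ form an algebra $h$ in $\mathrm{PSh}(C\times D)$, and naturally in $A$ and $B$,*
$$P(A,B)\simeq\mathrm{Map}_{\rm Alg}(A\boxtimes B,h).$$

*Proof.* A functor $M\to K$ is a right fibration exactly when the map $M^{[1]}\to K^{[1]}\times_KM$, defined using targets, is an equivalence. The functor $\mathrm{Alg}$ preserves pullbacks and $(-)^{[1]}$. This proves the first claim.

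Let $K=C\times D$. Over each colour, $\mathrm{PSh}(M)\to\mathrm{PSh}(K)$ is the projection $\mathrm{PSh}(K_y)_{/h_y}\to\mathrm{PSh}(K_y)$, and its pullback along Yoneda is $M_y\to K_y$. So on algebras it induces a right fibration whose source has a terminal object. Such a fibration is the slice over the image $h$ of that object. Now pull back to $\mathrm{Alg}(K)$. ∎

## 3. Free algebras

Let $C,D$ be small $\mathcal O$-monoidal categories and fix $B\in\mathrm{Alg}(D)$. Put
$$\mathcal V=\mathrm{PSh}(C),\qquad\mathcal W=\mathrm{PSh}(D),\qquad\mathcal U=\mathrm{PSh}(C\times D).$$

Let $I$ be a set, with a colour $c_i$ for each $i\in I$. Let $F$ be the free $\mathcal O$-monoidal category on objects of these colours [HA, §2.2.4]. Its fibre $F_y$ is the space of operations $\alpha:w\to y$ whose inputs are labelled by elements of $I$ of the matching colours. Thus $p:F^\otimes\to\mathcal O^\otimes$ is a left fibration.

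Regard $F$ as an operad. The category $(F^\otimes_{\rm act})_{/\alpha}$ consists of all factorizations $w\to t\to y$ of $\alpha$. Let $j:G\to F$ be the full suboperad on the colours $\alpha$ of arity at most one, and put $q=pj$. Then
$$G^\otimes_{\rm act}\times_{F^\otimes_{\rm act}}(F^\otimes_{\rm act})_{/\alpha}=\mathrm{Inj}(\alpha).\tag{1}$$

A family $X=(X_i\in\mathcal V_{c_i})$ extends, functorially in $X$, to an $\mathcal O$-monoidal functor $\tilde X:F\to\mathcal V$. We view $\tilde X$ as an $F$-algebra.

Since $p$ is cocartesian, $F_y$ is cofinal in the index category (F3) for $p_!$ at $y$. Hence $p_!\tilde X$ is the free algebra $\mathrm{Free}(X)$. Since $-\boxtimes B(y)$ preserves colimits, the canonical map
$$p_!(\tilde X\boxtimes p^*B)\to\mathrm{Free}(X)\boxtimes B$$
is an equivalence. The counit $j_!j^*\to\mathrm{id}$ therefore gives a natural map in $\mathrm{Alg}(\mathcal U)$,
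$$\theta_X:\ L(X):=q_!(j^*\tilde X\boxtimes q^*B)\longrightarrow\mathrm{Free}(X)\boxtimes B.$$

**Lemma 3.1.**

1. *At a colour $y$, the map $\theta_X$ is the colimit over $\alpha\in F_y$ of the maps*
$$\tilde X(\alpha)\boxtimes\operatorname*{colim}_{\mathrm{Inj}(\alpha)}\gamma_!B(t)\longrightarrow\tilde X(\alpha)\boxtimes B(y),$$
*where the inner colimit is taken in $\mathcal W$. The map for $\alpha$ is an equivalence if $\mathrm{Inj}(\alpha)\to\mathcal E_{/y}$ is cofinal.*

2. *For $h\in\mathrm{Alg}(\mathcal U)$, the functor $X\mapsto\mathrm{Map}(L(X),h)$ is a limit, over the twisted arrows of $G^\otimes$, of finite products of functors*
$$X\longmapsto\mathrm{Map}_{\mathcal U_y}(\tilde X(\alpha)\boxtimes d,\ h(y)),\tag{2}$$
*where $\alpha\in F_y$ has arity at most one and $d\in D_y$.*

*Proof.* Both $\tilde X$ and $\boxtimes$ are $\mathcal O$-monoidal. So, naturally in $X$ and in $(t,\gamma)\in(F^\otimes_{\rm act})_{/\alpha}$,
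$$\gamma_!\big((\tilde X\boxtimes p^*B)(t)\big)\simeq\tilde X(\alpha)\boxtimes\gamma_!B(t).\tag{3}$$
The formula in part 1 follows from (F3), (1) and (3). The diagram $\gamma\mapsto\gamma_!B(t)$ is defined on all of $\mathcal E_{/y}$ and has value $B(y)$ at the terminal object. This gives the cofinality assertion.

For part 2, adjunction gives $\mathrm{Map}(L(X),h)\simeq\mathrm{Map}(j^*\tilde X\boxtimes q^*B,q^*h)$. Apply (F4) over $G^\otimes$. Each term is a finite product over the colours of the target tuple, and (3) identifies the factors, with $d=\gamma_!B(t)$. ∎

## 4. Proof of Theorem A

### Sufficiency

Let $\mathcal O$ be excisive and the pairing admissible. Form presheaves in a universe in which $M,C,D$ are small. Take $h$ from Lemma 2.1 and define
$$\Phi(A)=\mathrm{Map}(A\boxtimes B,h)\qquad\text{for }A\in\mathrm{Alg}(\mathcal V).$$
By Lemma 3.1(1), $\Phi(\mathrm{Free}\,X)\simeq\mathrm{Map}(L(X),h)$ naturally in $X$.

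Consider the factors (2). If $\alpha$ is nullary, the factor is contractible by (P0). If $\alpha$ is a unary operation $u$ with label $i$, the factor is
$$\mathrm{Map}(u_!X_i\boxtimes d,\ h(y)).\tag{4}$$
In both cases it sends colimits in $X$ to limits. Hence so does $\Phi\circ\mathrm{Free}$.

By (F2), $\Phi$ sends sifted colimits to limits. Take $I$ to be a set of representatives of all colours. Every algebra is then the realization of a simplicial object that is levelwise free. We have just seen that $\Phi$ sends finite coproducts of free algebras to products, so it does the same for all algebras.

Thus $\Phi$ sends all colimits to limits. As $\mathrm{Alg}(\mathcal V)$ is presentable, $\Phi$ is represented by an algebra $Z$.

Fix a colour $c$, and now take $I$ to be a single element of colour $c$. The presheaf $Z(c)$ sends $a\in C_c$ to $\Phi(\mathrm{Free}\,a)$. On such $a$, the factor (4) is $h_y(u_!a,d)$, which is representable by (P1). By Lemma 3.1(2), $Z(c)$ is a limit of finite products of representables. The index category is small in the original universe, so $Z(c)$ is representable by (P2).

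Therefore $Z$ lies in the full subcategory $\mathrm{Alg}(C)$, where it represents $P(-,B)$. ∎

**Remark 4.1.** Condition (P2) was used only to represent $Z(c)$. For $\mathcal O=\mathrm{Ass}$ and one generator, a $G$-algebra is an algebra with a bimodule. The case $I=\emptyset$ shows that there is a unique algebra map $1\boxtimes B\to h$. So $\Phi(\mathrm{Free}\,a)$ is the space of $(1\boxtimes B)$-bimodule maps $a\boxtimes B\to h$. The bar resolution identifies it with $\mathrm{Tot}\,h(a,B^{\otimes\bullet})$. Totalizations therefore suffice, as in the theorem of Lurie and Hörmann.

### Necessity

Assume the representability statement, and fix an operation $\alpha_0$. Let $I$ be its set of inputs, with their colours. Use §3 with the following data:

- $C=F$, and $X_i\in\mathcal V=\mathrm{PSh}(F)$ is the $i$-th generator, so $\tilde X$ is the Yoneda embedding.
- $D$ is the $\mathcal O$-monoidal envelope of $\mathcal O$ [HA, §2.2.4], so $D_y=\mathcal E_{/y}$.
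- $B$ is the tautological algebra, for which $\gamma_!B(t)$ is the object $\gamma$ of $\mathcal E_{/y}$.

The presheaf $\mathrm{Free}(X)(y)$ is the colimit of the Yoneda embedding, so it is terminal. The presheaf $B(y)$ is represented by a terminal object. Thus
$$\mathrm{Free}(X)\boxtimes B\simeq *.\tag{5}$$
Since $F_y$ is a groupoid, Lemma 3.1(1) gives
$$L(X)(y)(\alpha,\beta)\simeq\operatorname*{colim}_{\mathrm{Inj}(\alpha)}\mathrm{Map}_{\mathcal E_{/y}}(\beta,\gamma)\simeq|\mathrm{Sep}(\alpha,\beta)|.\tag{6}$$

Call $\alpha\in F_y$ *multilinear* if no label is repeated. Let $T$ be the localization of $\mathcal U_y$ that keeps the values at multilinear $\alpha$ and replaces the other values by a point.

The value of $\gamma_!(N_1,\dots,N_r)$ at $(\alpha,\beta)$ is a colimit of products of values $N_l(\alpha_l,\beta_l)$ with $\gamma(\alpha_1,\dots,\alpha_r)\simeq\alpha$. If $\alpha$ is multilinear, so is each $\alpha_l$. Hence the operations preserve $T$-equivalences, and $T$ lifts to a localization of $\mathrm{Alg}(\mathcal U)$ [HA, 2.2.1.9].

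Put $h=TL(X)$. By (6), $h(y)(\alpha,\beta)$ is contractible whenever $\alpha$ has arity at most one. Lemma 3.1(2), applied to $I$ and to each $\{i\}$, gives
$$\mathrm{Map}(L(X),h)\simeq *,\qquad\mathrm{Map}(L(X_i),h)\simeq *.\tag{7}$$

Consider the pairing
$$(\mathcal V\times D)\times_{\mathcal U}\mathcal U_{/h}\longrightarrow\mathcal V\times D.$$
It satisfies (P0) by the contractibility just noted. It satisfies (P1) and (P2) because $\mathcal V$ has presentable fibres and $u_!(-)\boxtimes d$ preserves colimits. By assumption, $\Phi=\mathrm{Map}(-\boxtimes B,h)$ is representable, so
$$\Phi(\mathrm{Free}\,X)\simeq\prod_{i\in I}\Phi(\mathrm{Free}\,X_i).$$

A multilinear operation using only the label $i$ has arity at most one. So $\theta_{X_i}$ is a $T$-equivalence by Lemma 3.1(1). By (7), every factor in the product is contractible. By (5), there is therefore an algebra map $*\to h$.

Also by (7), $\mathrm{Map}(h,h)\simeq\mathrm{Map}(L(X),h)$ is contractible. The composite $h\to *\to h$ is thus the identity, and $h$ is terminal.

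The tautological labelling of $\alpha_0$ is multilinear. So (6) shows that $\mathrm{Sep}(\alpha_0,\beta)$ is weakly contractible for all $\beta$. ∎

## 5. Proof of Theorem B

**Part 1.** In a coherent operad the empty tuple is initial in $\mathcal O^\otimes$, and all unary operations are invertible. A map in $\mathcal O^\otimes$ is then *semi-inert* if each non-base point of its target has at most one preimage. Let $\mathcal K\subset\mathrm{Fun}([1],\mathcal O^\otimes)$ be the full subcategory of semi-inert maps.

By [HA, 3.3.2.2], the source functor $\mathcal K\to\mathcal O^\otimes$ is flat. That is, for a morphism of $\mathcal K$ and a factorization of its image, the category of lifts of that factorization is weakly contractible.

Apply this to the morphism $(\emptyset\to x)\to(y=y)$ given by $\beta$, and to the factorization $\emptyset\to w\xrightarrow{\alpha}y$. The lifts are the cospans $w\to t\leftarrow x$ over $y$ in $\mathcal O^\otimes$ with $w\to t$ semi-inert. Both legs are automatically active.

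The full subcategory where $t\to y$ is also active is $\mathrm{Sep}(\alpha,\beta)$. The inert–active factorization of $t\to y$ gives a left adjoint to its inclusion. So $\mathrm{Sep}(\alpha,\beta)$ is weakly contractible.

**Part 2.** A category has only unary operations, so it is excisive.

For the other four operads and an algebra colour $y$, the category $\mathcal E_{/y}$ is that of finite linear orders. For the module colour it is that of finite linear orders with a marked element, and maps preserving it. The marked element is the maximum for $\mathrm{LMod}$ and the minimum for $\mathrm{RMod}$.

Taking the image of $w\sqcup x$ coreflects $\mathrm{Sep}(\alpha,\beta)$ onto the poset of jointly surjective cospans. Embed the ordered set $w$ in $\mathbb R$. Let $Q$ be the nonempty convex polyhedron of monotone maps $f:x\to\mathbb R$ that send the marked element, if any, to that of $w$.

Each $f\in Q$ gives a jointly surjective cospan with $t=w\cup f(x)$. The maps $f$ giving a fixed cospan form a nonempty relatively open convex cell. A morphism $t\to t'$ exists exactly when the cell of $t'$ lies in the closure of the cell of $t$. Our poset is thus opposite to the face poset of a finite polyhedral decomposition of $Q$. Its nerve is equivalent to $Q$, hence contractible.

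**Part 3.** Let $f:\mathcal O^\otimes\times\mathcal O'^\otimes\to\mathcal Q^\otimes$ exhibit $\mathcal Q$ as the tensor product of two excisive operads. Take an admissible $\mathcal Q$-monoidal pairing $M\to C\times D$. For a colour $y$ of $\mathcal O$, let $C^y$ be the $\mathcal O'$-monoidal category $f(y,-)^*C$.

The categories $\mathrm{Alg}(C^y)$ form an $\mathcal O$-monoidal category, with operations computed pointwise [HA, 3.2.4.3]. By the universal property of $f$, its algebras are the $\mathcal Q$-algebras in $C$. Doing the same for $D$ and $M$ gives an $\mathcal O$-monoidal pairing, which we claim is admissible.

- (P0): A nullary operation of $\mathcal O$ gives an $\mathcal O'$-monoidal functor $*\to C^y$. By the original (P0), the pullback of $M^y$ along it maps to $D^y$ by an equivalence. The same then holds on algebras.
- (P1): A unary operation $c\to y$ gives an $\mathcal O'$-monoidal functor $C^c\to C^y$. The pullback of $M^y$ along it is admissible, because composing with unary operations preserves arity in $\mathcal Q$. Apply Theorem A for $\mathcal O'$.
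- (P2): This follows from (F2).

Theorem A for $\mathcal O$ now gives representability for the original pairing. Its converse direction shows that $\mathcal Q$ is excisive. ∎

## 6. Proof of Theorem C

We have proved (a)⇒(b)⇒(c), and (c)⇒(d) is immediate. If $\mathcal O(2)$ is empty, then $\mathcal O=\mathbb E_0$ and all five conditions hold.

From now on assume that $S:=\mathcal O(2)$ has a point $m$. We write $z$ for the last input of an operation in $\mathcal O(r+1)$. Substituting the unit for $z$ gives a map $\mathcal O(r+1)\to\mathcal O(r)$, which has the section $a\mapsto m(a,z)$.

### 6.1. The bar construction in pointed spaces

Since $\mathcal O$ is reduced, $\mathrm{Alg}(\mathcal S_*)\simeq\mathrm{Alg}(\mathcal S)$. Also $\mathrm{Coalg}(\mathcal S_*)\simeq\mathcal S_*$, with every coalgebra structure given by the diagonal [HA, §2.4.3].

Give $\mathcal S\times\mathcal S$ the tensor product of graded spaces, truncated above degree one:
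$$(a,N)\otimes(a',N')=(a\times a',\ a\times N'\sqcup N\times a').$$
An $\mathcal O$-algebra here is an $\mathcal O$-algebra $A$ together with an operadic $A$-module. The forgetful functor from $A$-modules to spaces is conservative and preserves limits and colimits. So $A$-modules are spaces with an action of a monoid $U(A)$, the enveloping monoid (compare [BM]).

For the free algebra $A_I$ on a finite set $I$, the free algebra formula gives
$$A_I=\coprod_r(\mathcal O(r)\times I^r)_{h\Sigma_r},\qquad U(A_I)=\coprod_r(\mathcal O(r+1)\times I^r)_{h\Sigma_r}.\tag{8}$$
The product of $U(A_I)$ and its action on $A_I$ are substitution for $z$. In particular $U(*)\simeq *$. Let $\mathfrak BA=A_{hU(A)}$ be the homotopy orbit space, pointed by the unit.

**Proposition 6.1.** *For every pointed space $Y$ we have $P(A,Y)\simeq\mathrm{Map}_*(\mathfrak BA,Y)$, naturally in $A$ and $Y$.*

*Proof.* Symmetric monoidal pairings correspond, by straightening, to lax symmetric monoidal functors to spaces [Ra]. Pull the twisted arrow pairing back along $(\mathrm{Fin},\sqcup)\to\mathcal S_*^{op}$, $x\mapsto Y^x$. We obtain the lax symmetric monoidal functor
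$$h(a,x)=\mathrm{Map}_*(a,Y)^x$$
on $\mathcal S_*^{op}\times\mathrm{Fin}^{op}$. The space $P(A,Y)$ is the value of its induced pairing at $A$ and the one-point algebra in $\mathrm{Fin}$.

The monoidal structure of $\mathcal S_*^{op}$ is cocartesian. By Day convolution and [HA, 2.4.3.18],
$$\mathrm{Lax}(\mathcal S_*^{op}\times\mathrm{Fin}^{op},\mathcal S)\simeq\mathrm{Fun}\big(\mathcal S_*^{op},\mathrm{Lax}(\mathrm{Fin}^{op},\mathcal S)\big).$$
Evaluation at the one-point set identifies the strong symmetric monoidal functors $\mathrm{Fin}^{op}\to\mathcal S$ with $\mathcal S$. So $h$ is determined by the ordinary functor $h(-,1)$ and the fact that each $h(a,-)$ is strong.

Now $R=(*,*)$ and $(*,Y)$ are commutative algebras in $\mathcal S\times\mathcal S$. Define the lax symmetric monoidal functor
$$h'(a,x)=\mathrm{Map}\big((a,\emptyset)\otimes R^{\otimes x},(*,Y)\big)=\mathrm{Map}(a\times x,Y).$$
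For fixed $a$, its structure maps are the equivalences $Y^{a\times x}\times Y^{a\times x'}\simeq Y^{a\times(x\sqcup x')}$. By the preceding paragraph, $h$ is the fibre of $h'(a,x)\to h'(*,x)$ over the base point given by $R\to(*,Y)$.

On algebras, $h'$ gives
$$\mathrm{Map}_{\rm Alg}\big((A,A),(*,Y)\big)=\mathrm{Map}_{U(A)}(A,Y)=\mathrm{Map}(\mathfrak BA,Y),$$
where the action on $Y$ is trivial. Passing to algebras commutes with taking fibres, which proves the claim. ∎

Thus $\mathrm{Bar}=\mathfrak B$ always exists, and (d) says that it preserves colimits. It preserves sifted colimits, because $A\mapsto(A,A)$ does and $(A,N)\mapsto N_{hU(A)}$ is a left adjoint. The category $\mathrm{Alg}(\mathcal S)$ is freely generated under sifted colimits by the $A_I$. By [HTT, 5.5.8.15], (d) holds if and only if every map
$$\kappa_I:\bigvee_{i\in I}\mathfrak BA_{\{i\}}\longrightarrow\mathfrak BA_I$$
is an equivalence.

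### 6.2. The homology of $\kappa_I$

Fix a field $k$. Put $H(r)=H_*(\mathcal O(r);k)$, and let $\bar H$ be the kernel of the augmentation $\varepsilon:H(2)\to k$. Consider the following condition.

**(H)** For all $r\ge1$, substituting $g(x_i,z)$ into the $i$-th input, for $g\in\bar H$, gives an isomorphism
$$\bigoplus_{i=1}^r H(r)\otimes\bar H\longrightarrow\ker\big(H(r+1)\to H(r)\big).$$

**Lemma 6.2.** *Condition* (H) *holds if and only if all $\kappa_I$ are $k$-homology isomorphisms.*

*Proof.* Let $A$ and $U$ be the $k$-chains on the two spaces in (8). Then $A$ is the free $\mathcal O$-algebra in the derived category of $k$ on generators $x_i$, and $U$ is its enveloping algebra. We have $C_*(\mathfrak BA_I)=k\otimes_UA$, for the augmentation $x_i\mapsto1$.

This expression is a functor of the augmented algebra $A$. Using $x_i-1$ as free generators, we may take the augmentation to be $x_i\mapsto0$, compatibly with inclusions of subsets of $I$. Everything is now $\mathbb N^I$-graded, with $U_0=k$.

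Let $J$ be the fibre of the $U$-module map $U\to A$ given by acting on the unit. Then
$$\tilde C_*(\mathfrak BA_I)\simeq(k\otimes_UJ)[1].$$
We have $J_0=0$, and $J_i=\tilde C_*(S)$ in the degree of $x_i$. So $\kappa_I$ is a homology isomorphism exactly when $k\otimes_UJ$ vanishes in all degrees involving at least two different generators.

Consider the action map $\varphi:\bigoplus_iU\otimes J_i\to J$. By (8), it is $\bigoplus_r(\varphi_r\otimes(k^I)^{\otimes r})_{h\Sigma_r}$, where
$$\varphi_r:\bigoplus_{i=1}^rC_*\mathcal O(r)\otimes\tilde C_*(S)\to\mathrm{fib}\big(C_*\mathcal O(r+1)\to C_*\mathcal O(r)\big)$$
is substitution. Since $\mathcal O(r+1)\to\mathcal O(r)$ has a section, (H) says that all $\varphi_r$ are equivalences. In that case $k\otimes_UJ=\bigoplus_iJ_i$, so $\kappa_I$ is a homology isomorphism.

Conversely, suppose that $\kappa_I$ is a homology isomorphism, and let $K$ be the cofibre of $\varphi$. Then $k\otimes_UK$ vanishes in every degree in $\{0,1\}^I$. In total degree at most one this holds by construction, and in the other degrees by assumption.

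If $\mu\in\{0,1\}^I$ were minimal with $K_\mu\ne0$, then $U_0=k$ would give $(k\otimes_UK)_\mu=K_\mu\neq0$. So $K$ vanishes in degree $(1,\dots,1)$, which says that $\varphi_{|I|}$ is an equivalence. ∎

### 6.3. Rigidity

We use Cohen's description of $H_*(\mathbb E_n;k)$ for $2\le n<\infty$ [Co, Si]. It is generated by a unital commutative associative product and a bracket $g$ of degree $n-1$. Transposition acts on $g$ by $(-1)^n$, and the remaining relations say that $g(-,z)$ is a derivation of the product and of the bracket. Its dimension in arity $r$ is $r!$.

**Lemma 6.3.** *Condition* (H) *holds if and only if $H\cong H_*(\mathbb E_n;k)$ for some $1\le n\le\infty$. In that case $\pi_0\mathcal O$ is $\mathrm{Ass}$ if $n=1$, and $\mathrm{Com}$ otherwise.*

*Proof.* The operad $\mathbb E_n$ is coherent, so it satisfies (d) and hence (H). Condition (H) depends only on the graded operad $H$. This proves "if".

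Assume (H). Define three maps $S\times S\to\mathcal O(3)$ by
$$c_0(s,t)=t(s(x,y),z),\qquad c_1(s,t)=s(t(x,z),y),\qquad c_2(s,t)=s(x,t(y,z)).$$
Let $d_{xy},d_{xz},d_{yz}:\mathcal O(3)\to S$ substitute the unit for the omitted input. Write $s\mapsto\bar s$ for transposition. The composites of $(d_{xy},d_{xz},d_{yz})$ with $c_0,c_1,c_2$ are, respectively,
$$(s,t,t),\qquad(s,t,\bar s),\qquad(s,s,t).\tag{9}$$

Take homogeneous $a\in H(2)$ and $g\in\bar H$. The class $c_{0*}(a\otimes g)$ is killed by $d_{xy*}$. By (H) it equals $c_{1*}\xi+c_{2*}\eta$ for some $\xi,\eta\in H(2)\otimes\bar H$.

Any map that factors through the first projection of $S\times S$ kills $H(2)\otimes\bar H$. So by (9), applying $(d_{xy},d_{xz})_*$ gives $\xi=a\otimes g$, and applying $(d_{xy},d_{yz})_*$ gives $\eta=a\otimes g$. Thus
$$c_{0*}(a\otimes g)=c_{1*}(a\otimes g)+c_{2*}(a\otimes g).\tag{10}$$
This says that $g(-,z)$ is a derivation of $a$. Applying $(d_{xz},d_{yz})_*$ gives
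$$\varepsilon(a)\,\Delta_*g=(-1)^{|a||g|}\,g\otimes\bar a+a\otimes g.\tag{11}$$

For $a\in\bar H$ the left side is zero. Hence any two nonzero homogeneous elements of $\bar H$ are proportional, and $\dim\bar H\le1$.

By (H) and the section, $H$ is generated by $H(0)$ and $H(2)$, and
$$\dim H(r+1)=(1+r\dim\bar H)\dim H(r).$$
If $\bar H=0$, every $\mathcal O(r)$ is $k$-acyclic, which is the case $n=\infty$. Otherwise $\dim H(r)=r!$. Let $g$ generate $\bar H$ and let $d$ be its degree.

*Case $d>0$.* By (H), all $\mathcal O(r)$ are connected. So the class of $m$ is commutative, associative and unital. Equation (11) with $a=g$ gives $\bar g=(-1)^{d+1}g$, and (10) gives the two derivation relations. We obtain a surjection $H_*(\mathbb E_{d+1};k)\to H$, which is an isomorphism by dimension.

*Case $d=0$.* Here $\pi_0S=\{m,m'\}$, and we take $g=m-m'$. Equation (11) with $a=m$ becomes $g\otimes m'=g\otimes\bar m$, so $m'=\bar m$. Writing $xy$ for $m(x,y)$, equation (10) reads
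$$(xy)z-z(xy)=(xz)y-(zx)y+x(yz)-x(zy)$$
in $k[\pi_0\mathcal O(3)]$. Only $(xy)z$ and $x(yz)$ map to $(m,m,m)$ under $(d_{xy},d_{xz},d_{yz})$, so they are equal. We obtain a map $\mathrm{Ass}\to\pi_0\mathcal O$, and $k[\mathrm{Ass}]\to H$ is surjective. Both maps are isomorphisms by dimension. ∎

Lemmas 6.2 and 6.3 prove (d)⇒(e).

### 6.4. Proof of (e)⇒(d)

By the two lemmas, $\kappa_I$ is a homology isomorphism over every field, hence over $\mathbb Z$. It remains to control fundamental groups.

Write $\mathfrak BA_I=|X_\bullet|$ with $X_p=U(A_I)^p\times A_I$. We claim that
$$\rho:|X_\bullet|\to|\pi_0X_\bullet|$$
is an equivalence on fundamental groupoids.

The element $m(a,z)\in U(A_I)$ carries the unit to $a$, naturally in $a\in A_I$. Hence $X_0\to|X_\bullet|$ is null-homotopic, and so is each $X_p\to|X_\bullet|$. Every covering space of $|X_\bullet|$ therefore becomes trivial on each $X_p$. Pullback of coverings from $\pi_0X_p$ to $X_p$ is fully faithful. By descent, $\rho$ induces an equivalence on covering spaces, which proves the claim.

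Suppose $\pi_0\mathcal O=\mathrm{Com}$. Then $|\pi_0X_\bullet|$ is the homotopy orbit space of $\mathbb N^I$ acting on itself, which is contractible. So $\kappa_I$ is a homology isomorphism of simply connected spaces, hence an equivalence.

Suppose $\pi_0\mathcal O=\mathrm{Ass}$. Then $n(k)=1$ for all $k$, so all components of all $\mathcal O(r)$ are acyclic. The symmetric groups in (8) act freely on components, so all components of all $X_p$ are acyclic too. Hence $\rho$ is a homology isomorphism for every local system on its target. Together with the claim, this makes $\rho$ an equivalence. It identifies $\kappa_I$ with the corresponding map for $\mathrm{Ass}$, which is an equivalence by Theorems A and B. ∎

### 6.5. Discrete and simply connected operads

If $\mathcal O$ is discrete and satisfies (e), it is $\mathrm{Ass}$ or $\mathrm{Com}$ by Lemma 6.3. Both are coherent.

Suppose now that all $\mathcal O(r)$ are simply connected and that (e) holds. For a reduced operad, the space $\mathrm{Ext}(\alpha)$ of extensions of $\alpha\in\mathcal O(r)$ is the fibre of $\mathcal O(r+1)\to\mathcal O(r)$; see [Po], whose corrected definition we use. Coherence says that the substitution squares
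$$\begin{array}{ccc}\coprod_{i=1}^rS&\longrightarrow&\mathrm{Ext}(\alpha)\\ \downarrow&&\downarrow\\ \coprod_{i=1}^r\mathrm{Ext}(\beta_i)&\longrightarrow&\mathrm{Ext}(\alpha(\beta_1,\dots,\beta_r))\end{array}\tag{12}$$
are pushouts. Each $\mathrm{Ext}(\alpha)$ is simply connected, since it is the fibre of a map of simply connected spaces that has a section.

Let $N_r$ be the pushout, in spaces over $\mathcal O(r)$, of
$$\mathcal O(r+1)\longleftarrow\coprod_{i=1}^r\mathcal O(r)\times S\longrightarrow\coprod_{i=1}^r\mathcal O(r).$$
By (H) and Mayer–Vietoris, $N_r\to\mathcal O(r)$ is a homology isomorphism over every field. By van Kampen, $N_r$ is simply connected, so this map is an equivalence.

Its fibre over $\alpha$ is $\mathrm{Ext}(\alpha)$ with $r$ cones on $S$ attached. That space is therefore contractible. So for every $\alpha$, the top map of (12) is an isomorphism on integral homology in positive degrees.

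Apply this also to each $\beta_i$ and to $\alpha(\beta_1,\dots,\beta_r)$. It follows that the bottom map of (12) is an isomorphism in positive degrees as well. The left map is a bijection on components, and both right-hand spaces are connected. Hence the two rows have isomorphic relative homology, via the vertical maps.

The comparison map from the pushout to the lower right corner of (12) is thus a homology isomorphism. Both spaces are simply connected, so it is an equivalence, and $\mathcal O$ is coherent. This completes the proof of Theorem C. ∎

**Example.** Let $3\le n<\infty$ and let $p$ be prime. Localization of simply connected spaces preserves finite products, so $\mathbb E_n[1/p]$ is a reduced operad. It satisfies (e) with $n(k)=\infty$ in characteristic $p$ and $n(k)=n$ otherwise. It is therefore coherent and excisive, and the dependence on $k$ in (e) cannot be removed.
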